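\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\cran}{\overline{\operatorname{ran}}}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\mdv}[1]{\mathrm{v}_{#1}}
\newcommand{\Pj}[1]{\mathrm{P}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsf{An elementary proof of the Bauschke--Moursi theorem\\
on minimal displacement vectors}}
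\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider finitely many nonexpansive mappings on a Hilbert space, at most one
of which fails to be averaged. Bauschke and Moursi proved that the
displacement range of their composition has the same closure as the sum of
the individual displacement ranges. Their proof, like the later ones, passes
to maximally monotone operators and treats two mappings at a time.

We give a short direct proof that treats all the mappings at once. It uses
only the convexity of the squared norm, the expansion of a square, and
Banach's contraction principle. The companion theorem on convex combinations
follows from the same two lemmas.
\end{abstract}

\noindent
{\bfseries 2020 Mathematics Subject Classification:}
Primary 47H09; Secondary 47H05, 47H10, 90C25.

\noindent
{\bfseries Keywords:}
Approximate fixed point, averaged mapping, composition, contraction
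principle, convex combination, minimal displacement vector.

\section{Introduction}

Except in Section~\ref{s:banach},
\begin{equation}
\boxed{\text{$X$ denotes a real Hilbert space,}}
\end{equation}
with inner product $\scal{\cdot}{\cdot}$ and norm $\|\cdot\|$.
A mapping $R\colon X\to X$ is called \emph{nonexpansive} if
$\|Rx-Ry\|\le\|x-y\|$ for all $x,y\in X$. It is called \emph{averaged}, or
\emph{$\alpha$-averaged}, if $R=(1-\alpha)\Id+\alpha N$ with $N$ nonexpansive
and $\alpha\in\left]0,1\right[$.\footnote{Admitting $\alpha=0$, as
\cite{BM20} does, gives the same class, because the identity $\Id$ is
$\frac12$-averaged.}
The $\frac12$-averaged mappings are the \emph{firmly nonexpansive} ones; they
include the projector $\Pj{C}$ onto a nonempty closed convex set $C$.
See \cite{BC17} for the role of these classes in optimization.

If $R$ is nonexpansive, then the closure $\cran(\Id-R)$ of the range of
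$\Id-R$ is convex (see \cite{Pazy}, or Remark~\ref{r:convex} below). Its
element of least norm,
\begin{equation}
\label{e:mdv}
\boxed{\mdv{R}=\Pj{\cran(\Id-R)}(0),}
\end{equation}
is the \emph{minimal displacement vector} of $R$. It vanishes exactly when
$\inf_{x\in X}\|x-Rx\|=0$.

Bauschke \cite{Bau03} showed that $\mdv{R}=0$ whenever $R$ is a composition
of projectors. Compositions and convex combinations of firmly nonexpansive
mappings were then studied in \cite{BMMW} and \cite{BM18}. This work led to
the theorem of Bauschke and Moursi \cite[Theorem~4.1]{BM20}: if
$R_1,\ldots,R_m$ are nonexpansive and at most one of them is not averaged,
then
\begin{equation}
\label{e:intro}
\cran(\Id-R_m\cdots R_1)
=\overline{\ran(\Id-R_1)+\cdots+\ran(\Id-R_m)}.
\end{equation}

The proof in \cite{BM20} starts with two mappings and represents them as
reflected resolvents of maximally monotone operators $A$ and $B$.
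Averagedness makes one of these operators cocoercive, hence $3^*$ monotone.
The sum rule and the Brezis--Haraux theorem \cite{BH} then describe
$\cran(A+B)$, and the Minty parametrization carries this description back to
the composition. The case of $m$ mappings requires an induction, the fact
that compositions of averaged mappings are averaged, and a case distinction on
the position of the exceptional mapping.

We know of two later treatments. Sipo\c{s} \cite{Sip}, building on Kohlenbach
\cite{Koh}, unwound the argument to obtain explicit bounds when all the
mappings are averaged and have approximate fixed points. He keeps $A$ and
$B$, the sum rule, Minty's theorem and the induction. B\`ui
\cite[Theorem~14 and Example~16]{Bui} gave the shortest route that we know to
the case $m=2$, in a stronger form that also covers relative interiors. He
applies a lemma of Brezis and Haraux to the displacement mapping of the
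Douglas--Rachford operator of $(A,B)$. This avoids the sum $A+B$, but to reach
\eqref{e:intro} one still needs the translation to $3^*$ monotone operators
and the passage from two mappings to $m$.

\begin{quotation}
\noindent\emph{The aim of this note is to prove \eqref{e:intro} from the
definitions, with Banach's contraction principle as the only theorem quoted.}
\end{quotation}

The idea is to weaken the notion of a fixed point. Call $c$ an \emph{anchor}
of $T$ if applying $T$ increases the squared distance to $c$ by at most a
constant. A nonexpansive mapping with an anchor has approximate fixed points,
and a common anchor of several mappings is an anchor of their composition.
After a translation, each $R_i$ has a fixed point. These fixed points may
differ, but \emph{every} point is an anchor of an averaged mapping that has a
fixed point. So the fixed point of the exceptional mapping is a common anchor.
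Anchors are a reformulation of a condition of Brezis and Haraux;
Remark~\ref{r:credit} says what is borrowed. We obtain the following.

\begin{itemize}
\item[\bf R1] A self-contained proof of the theorem on compositions, at full
strength and without monotone operators (Theorem~\ref{t:compo}).
\item[\bf R2] A proof of the theorem on convex combinations
\cite[Theorem~5.1]{BM20} from the same lemmas (Theorem~\ref{t:convco}).
\item[\bf R3] Two by-products: a closed-form bound on approximate fixed
points (Corollary~\ref{c:quant}), and both range formulae in Banach spaces
with a uniformly G\^ateaux differentiable norm (Proposition~\ref{p:banach}).
\end{itemize}

Section~\ref{s:aux} contains the two lemmas. Compositions are the subject of
Section~\ref{s:compo}, and convex combinations that of
Section~\ref{s:convco}. Section~\ref{s:banach}, on which nothing else depends,
adapts the argument to Banach spaces. Notation is as in \cite{BC17}.

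\section{Auxiliary results}
\label{s:aux}

\subsection{Anchors and approximate fixed points}

A point $c\in X$ is an \emph{anchor} of $T\colon X\to X$ if there is a
constant $\kappa\ge0$ such that
\begin{equation}
\label{e:anchor}
\boxed{(\forall x\in X)\quad \|Tx-c\|^2\le\|x-c\|^2+\kappa.}
\end{equation}
Two facts are immediate.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} A fixed point of a nonexpansive mapping is an anchor of it,
with $\kappa=0$.
\item\label{A2} A common anchor of $T_1,\ldots,T_m$ is an anchor of
$T_m\cdots T_1$; the constants add.
\end{enumerate}

\begin{lemma}
\label{l:approx}
If $T\colon X\to X$ is nonexpansive and has an anchor, then
$0\in\cran(\Id-T)$.
\end{lemma}
\begin{proof}
Let $c$ and $\kappa$ satisfy \eqref{e:anchor}, and let $\varepsilon>0$.
The contraction $x\mapsto(Tx+\varepsilon c)/(1+\varepsilon)$ has a fixed point
$x_\varepsilon$, that is,
\begin{equation}
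\label{e:xeps}
Tx_\varepsilon-c=(1+\varepsilon)(x_\varepsilon-c).
\end{equation}
Inserting this into \eqref{e:anchor} gives
$2\varepsilon\|x_\varepsilon-c\|^2\le\kappa$. Therefore
\[
\|x_\varepsilon-Tx_\varepsilon\|^2=\varepsilon^2\|x_\varepsilon-c\|^2
\le\varepsilon\kappa/2\to0\quad\text{as }\varepsilon\downarrow0.\qedhere
\]
\end{proof}

\subsection{Anchors of averages}

\begin{lemma}
\label{l:mean}
Let $T_1,\ldots,T_m$ be nonexpansive with respective fixed points
$z_1,\ldots,z_m$, and let $\lambda_1,\ldots,\lambda_m$ be positive with sum
$1$. Then $c=\sum_i\lambda_iz_i$ is an anchor of $T=\sum_i\lambda_iT_i$.
\end{lemma}
\begin{proof}
Let $x\in X$. Since $\|\cdot\|^2$ is convex and each $T_i$ is nonexpansive,
\begin{equation}
\label{e:mean}
\|Tx-c\|^2\le\sum_i\lambda_i\|T_ix-z_i\|^2
\le\sum_i\lambda_i\|x-z_i\|^2
=\|x-c\|^2+\sum_i\lambda_i\|c-z_i\|^2.
\end{equation}
For the equality, expand $\|(x-c)+(c-z_i)\|^2$ and use
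$\sum_i\lambda_i(c-z_i)=0$.
\end{proof}

Averagedness enters only through the fact that the identity fixes every point.

\begin{corollary}
\label{c:every}
If $T$ is averaged and has a fixed point $z$, then every $c\in X$ is an anchor
of $T$.
\end{corollary}
\begin{proof}
Write $T=(1-\alpha)\Id+\alpha N$ with $N$ nonexpansive and $0<\alpha<1$, and
define $y$ by $c=(1-\alpha)y+\alpha z$. Since $\Id$ fixes $y$ and $N$ fixes
$z$, Lemma~\ref{l:mean} applies.
\end{proof}

\section{Compositions}
\label{s:compo}

\begin{theorem}[\textbf{Bauschke--Moursi theorem on compositions}]
\label{t:compo}
Let $m\ge1$, let $R_1,\ldots,R_m\colon X\to X$ be nonexpansive, and let
$j\in\{1,\ldots,m\}$. Assume that $R_i$ is averaged for every $i\ne j$, and set
\[
D=\ran(\Id-R_1)+\cdots+\ran(\Id-R_m).
\]
Then, for every permutation $\sigma$ of $\{1,\ldots,m\}$, the composition
$R=R_{\sigma(m)}\cdots R_{\sigma(1)}$ satisfies
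\begin{equation}
\label{e:compo}
\cran(\Id-R)=\overline{D}.
\end{equation}
In particular, $\mdv{R}=\Pj{\overline D}(0)$ does not depend on $\sigma$, and
$\|\mdv{R}\|\le\|\mdv{R_1}\|+\cdots+\|\mdv{R_m}\|$.
\end{theorem}
\begin{proof}
Relabelling the mappings changes neither $D$ nor the form of the hypothesis,
so we may take $R=R_m\cdots R_1$. If $x_0\in X$ and $x_i=R_ix_{i-1}$, then
$x_0-Rx_0=\sum_i(x_{i-1}-R_ix_{i-1})$. Hence $\ran(\Id-R)\subseteq D$.

Conversely, let $v=\sum_i(a_i-R_ia_i)\in D$. Denote the partial sums by
$s_i=\sum_{k\le i}(a_k-R_ka_k)$, so that $s_0=0$ and $s_m=v$, and set
\[
T_ix=s_i+R_i(x-s_{i-1}),\qquad z_i=a_i+s_{i-1}.
\]
Then $T_i$ is nonexpansive and $T_iz_i=z_i$. In the composition, the
intermediate translations cancel:
\[
T_m\cdots T_1=v+R.
\]
If $i\ne j$, then $T_i$ is averaged, because $R_i=(1-\alpha)\Id+\alpha N$ gives
$T_ix=(1-\alpha)x+\alpha\big(N(x-s_{i-1})+w\big)$ with a constant vector $w$.

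Thus $z_j$ is an anchor of $T_j$ by \ref{A1}, and of every other $T_i$ by
Corollary~\ref{c:every}. By \ref{A2}, it is an anchor of $v+R$.
Lemma~\ref{l:approx} yields $0\in\cran(\Id-R-v)$, that is, $v\in\cran(\Id-R)$.
This proves \eqref{e:compo}.

The last two assertions follow from \eqref{e:compo} and \eqref{e:mdv}, since
$\mdv{R_1}+\cdots+\mdv{R_m}\in\overline D$.
\end{proof}

The proof explains the hypothesis: we are free to choose one point, the
anchor, and this accommodates one mapping that is not averaged. With two such
mappings the theorem is false \cite[Example~4.3]{BM20}.

\begin{remark}[\textbf{origin of the ingredients}]
\label{r:credit}
Let $T$ be the reflected resolvent of a maximally monotone operator $A$. The
graph of $A$ consists of the pairs $(p,u)=\frac12(x+Tx,\,x-Tx)$, and
\[
\|x-c\|^2-\|Tx-c\|^2=4\scal{p-c}{u}.
\]
So $c$ is an anchor of $T$ if and only if
$\inf_{(p,u)\in\gra A}\scal{p-c}{u}>-\infty$.
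\begin{enumerate}[(i)]
\item This is the hypothesis, for the vector $0$, of the lemma of Brezis and
Haraux \cite[Lemme~1]{BH} whose usefulness was stressed by B\`ui \cite{Bui}.
Lemma~\ref{l:approx} is the simplest case of that lemma. Its proof is their
regularization argument, carried out with the classical approximating curve
\eqref{e:xeps} studied by Browder \cite{Bro}.
\item The condition also says that the Fitzpatrick function of $A$ is finite
at $(c,0)$. Reich and Simons \cite{RS} used an analogue of this function for
nonexpansive mappings to prove the Kirszbraun--Valentine theorem.
\item The equality in \eqref{e:mean} is the usual variance identity.
Corollary~\ref{c:every} plays the part that the $3^*$ monotonicity of
cocoercive operators plays in \cite{BM20}.
\end{enumerate}
Our contribution is the observation that, in the form \eqref{e:anchor}, the
condition passes directly through compositions of any length and can be
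verified by convexity alone. This removes the monotone operators and the
separate treatment of two mappings.
\end{remark}

Keeping track of the constants gives a closed-form alternative to the
recursively defined bound in \cite[Theorem~2.3]{Sip}.

\begin{corollary}
\label{c:quant}
Let $b,\delta>0$. For $1\le i\le m$, let $R_i$ be $\alpha_i$-averaged, and let
$a_i\in X$ satisfy $\|a_i\|\le b$ and $\|a_i-R_ia_i\|\le\delta$. Then some
$x\in X$ satisfies
\[
\|x-R_m\cdots R_1x\|\le(m+1)\delta
\quad\text{and}\quad
\|x\|\le\frac{(b+m\delta)^2}{2\delta}\sum_{i=1}^m\frac{\alpha_i}{1-\alpha_i}.
\]
\end{corollary}
\begin{proof}
By \eqref{e:mean}, the constant in Corollary~\ref{c:every} can be taken to be
$(1-\alpha)\|c-y\|^2+\alpha\|c-z\|^2=\frac{\alpha}{1-\alpha}\|c-z\|^2$.
In the proof of Theorem~\ref{t:compo}, each $T_i$ is now $\alpha_i$-averaged,
$\|z_i\|\le b+m\delta$, and $\|v\|\le m\delta$. Hence $0$ is an anchor of $v+R$
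with $\kappa=(b+m\delta)^2\sum_i\alpha_i/(1-\alpha_i)$. For
$\varepsilon=2\delta^2/\kappa$, the proof of Lemma~\ref{l:approx} gives
$\|x_\varepsilon-Rx_\varepsilon-v\|\le\delta$ and
$\|x_\varepsilon\|\le\kappa/(2\delta)$.
\end{proof}

\section{Convex combinations}
\label{s:convco}

\begin{theorem}[\textbf{Bauschke--Moursi theorem on convex combinations}]
\label{t:convco}
Let $R_1,\ldots,R_m\colon X\to X$ be nonexpansive, and let
$\lambda_1,\ldots,\lambda_m$ be positive with sum $1$. Set
$R=\sum_i\lambda_iR_i$ and $E=\sum_i\lambda_i\ran(\Id-R_i)$. Then
\begin{equation}
\label{e:convco}
\cran(\Id-R)=\overline E.
\end{equation}
In particular, $\mdv{R}=\Pj{\overline E}(0)$ and
$\|\mdv{R}\|\le\|\sum_i\lambda_i\mdv{R_i}\|\le\sum_i\lambda_i\|\mdv{R_i}\|$.
\end{theorem}
\begin{proof}
From $\Id-R=\sum_i\lambda_i(\Id-R_i)$ we get $\ran(\Id-R)\subseteq E$.
Conversely, let $v=\sum_i\lambda_iv_i$, where $v_i=a_i-R_ia_i$. The
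nonexpansive mapping $v_i+R_i$ fixes $a_i$. By Lemma~\ref{l:mean},
$v+R=\sum_i\lambda_i(v_i+R_i)$ has an anchor, so $v\in\cran(\Id-R)$ by
Lemma~\ref{l:approx}. This proves \eqref{e:convco}. The rest follows from
\eqref{e:mdv}, since $\sum_i\lambda_i\mdv{R_i}\in\overline E$.
\end{proof}

\begin{remark}
\label{r:convex}
The proofs of \eqref{e:compo} and \eqref{e:convco} do not use the convexity of
$\cran(\Id-R)$, which is needed only to define $\mdv{R}$. That convexity is
itself a consequence of \eqref{e:convco}: take $m=2$ and $R_1=R_2=R$.
\end{remark}

\section{Beyond Hilbert space}
\label{s:banach}

Now let $X\neq\{0\}$ be a real Banach space whose norm is \emph{uniformly
G\^ateaux differentiable}. This means that there are linear functionals $f_u$,
indexed by the unit vectors $u$, such that for each $h\in X$ we have
$(\|u+th\|-1)/t\to f_u(h)$ as $t\to0$, uniformly in $u$. Examples are the spaces
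$L^p$ with $1<p<\infty$. Taking $u=x/\|x\|$ and $t=1/\|x\|$, we obtain, for
each fixed $z\in X$,
\begin{equation}
\label{e:UG}
\|x-z\|=\|x\|-f_{x/\|x\|}(z)+o(1)\quad\text{as }\|x\|\to\infty.
\end{equation}
For earlier results of Brezis--Haraux type on sums of operators in Banach
spaces, see Reich \cite{Reich}.

\begin{proposition}
\label{p:banach}
In such a space, \eqref{e:compo} and \eqref{e:convco} hold under the same
assumptions on the mappings as before.
\end{proposition}
\begin{proof}
For nonexpansive $T$, replace \eqref{e:anchor} in the definition of an anchor by
\begin{equation}
\label{e:anchor2}
\limsup_{\|x\|\to\infty}\big(\|Tx-c\|-\|x-c\|\big)\le0.
\end{equation}
The proofs of Corollary~\ref{c:every}, \eqref{e:compo} and \eqref{e:convco}
use anchors only through \ref{A1}, \ref{A2} for nonexpansive mappings, and the
two lemmas. We check these four statements; \ref{A1} is clear.

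\ref{A2}: Let $c$ be an anchor of the nonexpansive mappings $S$ and $T$, and
let $\|x_n\|\to\infty$. After passing to a subsequence, either $(Tx_n)$ is
bounded or $\|Tx_n\|\to\infty$. In both cases
$\limsup_n(\|STx_n-c\|-\|x_n-c\|)\le0$: in the first because $(STx_n)$ is
bounded, and in the second by adding \eqref{e:anchor2} for $S$ and for $T$.

Lemma~\ref{l:approx}: By \eqref{e:xeps},
\[
\|x_\varepsilon-Tx_\varepsilon\|=\varepsilon\|x_\varepsilon-c\|
=\|Tx_\varepsilon-c\|-\|x_\varepsilon-c\|.
\]
If $x_\varepsilon$ stays bounded along some sequence $\varepsilon\downarrow0$,
then the middle expression tends to $0$ along it. Otherwise
$\|x_\varepsilon\|\to\infty$, and the last expression tends to $0$ by
\eqref{e:anchor2}.

Lemma~\ref{l:mean}: By the triangle inequality, \eqref{e:UG} and the linearity
of $f_{x/\|x\|}$,
\[
\|Tx-c\|\le\sum_i\lambda_i\|x-z_i\|=\|x-c\|+o(1)
\quad\text{as }\|x\|\to\infty.\qedhere
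\]
\end{proof}

Some assumption on the norm is needed.

\begin{example}
Equip $\RR^2$ with the maximum norm. The mappings $N_1(\xi,\eta)=(\xi,\xi+1)$
and $N_2(\xi,\eta)=(\eta+1,\eta)$ are nonexpansive and have fixed points. So
the mappings $R_i=\frac12(\Id+N_i)$ are averaged, and
$0\in\ran(\Id-R_1)+\ran(\Id-R_2)$. If $(\xi',\eta')=R_2R_1(\xi,\eta)$, then
$2\eta'=\xi+\eta+1$ and $2\xi'=\xi+\eta'+1$. Adding these gives
$2(\xi'-\xi)+(\eta'-\eta)=2$. Hence $0\notin\cran(\Id-R_2R_1)$.
\end{example}

\end{document}
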